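\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{\textbf{Arbitrary polynomial functional identities with inverses on finite-dimensional division rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $D$ be a division ring of characteristic zero which is finite-dimensional over its center. We prove a structure theorem for all polynomial identities in the values $f_i(x^{n_i})$, where the $f_i$ are additive maps and the $n_i$ are nonzero integers of either sign. Such identities have only two sources: differential operators twisted by embeddings, and maps which are locally constant for finitely many valuations of the center. The main step shows that every identity with inverses can be linearized on a lattice over a finite intersection of valuation rings. As an application, we solve the problem of Halperin and Kurepa for an arbitrary polynomial. Up to linear maps, the nonlinear additive solutions of $P(x,f(x),g(x^{-1}))=0$ on a field of characteristic zero are derivations, places, or pairs of maps separated by a valuation.
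\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification.} 16R60, 16K20, 39B52, 12J20.

\section{Introduction}

All algebras are associative with $1$, and $A^\times$ is the unit group of $A$. Two classical theorems identify an additive map from its behaviour on inverses. In 1949, Hua \cite{Hua} showed that a unital additive map of division rings with $f(x)f(x^{-1})=1$ is a homomorphism or an antihomomorphism. In 1964, answering a question of Halperin (see \cite{Aczel}), Kurepa \cite{Kurepa} showed that additive real functions with $f(x)=x^2g(x^{-1})$ differ from derivations by linear maps. Other powers of $x$ were considered by Kannappan and Kurepa \cite{KK}, and multiplicative coefficients by Ng \cite{Ng}. Vukman \cite{Vukman} and Catalano \cite{Catalano} took up these equations on noncommutative division rings. Our starting point is the following result of Lee and Lin.

\begin{thm}[{\cite[Theorems A and B]{LL}}]
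Let $f,g$ be additive maps of a division ring $D$ into itself.
\begin{enumerate}[\rm (i)]
\item If $G(x)f(x)=H(x)$ for generalized polynomials $G\ne0$ and $H$, and $D$ has infinite dimension over its center, then $f$ has the form $\sum_i a_ixb_i$.
\item If $D$ is noncommutative of characteristic other than $2$, and $f(x)=x^ng(x^{-1})$ with $0<n\ne2$, then $f=g=0$.
\end{enumerate}
\end{thm}

Later work covers characteristic two \cite{ELL}, coefficients on both sides \cite{ST,Aliabadi}, and matrix rings \cite{LuoLi}. In these papers the identity has a prescribed shape and is linear in the unknown maps, and the usual way to remove the inverse is Hua's identity. Gselmann and Kiss \cite{GK1,GK2} treat several families of nonlinear equations on fields, such as $\sum_i f_i(x^{p_i})g_i(x^{q_i})=0$. Their exponents are positive, so polarization is available, and they find derivations of higher order and embeddings. For nonlinear equations with inverses something else can happen: Kutas \cite{Kutas} used valuation rings to construct nonzero additive real functions with $f(x)f(x^{-1})=0$.

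These results lead to a general question. {\it Which additive maps satisfy any nontrivial polynomial identity in the values $f_i(x^{n_i})$?} We address it in characteristic zero for division rings of finite dimension over the center, the case left aside in Theorem 1.1(i). Fields are included, and the proof works for every finite-dimensional algebra.

Let $K$ and $L$ be fields of characteristic zero and let $A$ be a finite-dimensional $K$-algebra. Write $M_L=M\otimes_\Q L$ for a $\Q$-space $M$. An additive map $A\to L$ is identified with its $L$-linear extension to $A_L$. All valuation rings of $K$ are assumed to contain $\Q$, and $K$ itself is allowed. As in \cite{J2}, a finite intersection $R$ of valuation rings is a {\it multi-valuation ring}. A {\it lattice} in $A$ is the $R$-span of a $K$-basis, for some such $R$.\vskip6pt

\noindent{\bf Definition.} An additive map $\phi\colon A\to L$ is a {\it twisted differential operator} if $\phi(I^kA_L)=0$ for some $k\ge1$ and some ideal $I$ of finite $L$-codimension in $K_L$. It is {\it locally constant} if it vanishes on a lattice. A sum of maps of these two kinds is called {\it special}.\vskip6pt

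The entries of a ring homomorphism $A\to\mathrm M_r(L)$ are twisted differential operators. For $L=K$ this includes the coordinates of $K$-linear maps, derivations, endomorphisms and anti-endomorphisms of $A$. If $A=K=L$ and $I$ is the kernel of multiplication, we obtain the usual differential operators of order less than $k$.

Any finite family of additive maps can be expressed linearly in terms of tuples $\mathbf d,\boldsymbol\lambda,\mathbf w$ as below. Thus the next theorem puts no restriction on the identity.\vskip6pt

\noindent{\bf Theorem A.} (Theorem \ref{main}) {\it Let $\mathbf d,\boldsymbol\lambda,\mathbf w$ be finite tuples of additive maps $A\to L$. Assume that the entries of $\mathbf d$ are twisted differential operators, those of $\boldsymbol\lambda$ are locally constant, and those of $\mathbf w$ are linearly independent modulo special maps. Let $\mathcal E\subset\Z\setminus\{0\}$ be finite, and let $P$ be a polynomial over $L$. Then
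\begin{equation}\label{id}
P\Big(\big(\mathbf d(x^n),\boldsymbol\lambda(x^n),\mathbf w(x^n)\big)_{n\in\mathcal E}\Big)=0
\end{equation}
for all $x\in A^\times$ if and only if
\begin{equation}\label{split}
P\Big(\big(\mathbf d(x^n),\boldsymbol\lambda(y^n),\mathbf z_n\big)_{n\in\mathcal E}\Big)=0
\end{equation}
for all $x,y\in A^\times$ and all tuples $\mathbf z_n$ over $L$.}\vskip6pt

So the nonspecial maps behave as free variables, and the two kinds of special maps are independent of each other. Maps $A\to A$ and generalized polynomials are covered by taking coordinates over $L=K$. In this way we obtain a version of Hua's theorem for identities of arbitrary shape (Corollary \ref{hua}). For two maps on a field, we can list all solutions.\vskip6pt

\noindent{\bf Theorem B.} (Theorem \ref{halperin}) {\it Let $K\subseteq L$, and let $f,g\colon K\to L$ be additive maps, neither of which is linear, that is, of the form $x\mapsto cx$. There is a nonzero polynomial $P$ over $L$ with
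$$P(x,f(x),g(x^{-1}))=0\qquad(x\in K^\times)$$
if and only if, after linear maps are added to $f$ and $g$, one of the following holds.
\begin{enumerate}[\rm (i)]
\item The map $f$ is a derivation, and $g$ is a scalar multiple of $f$.
\item There are a valuation ring $O$, a ring homomorphism $\pi\colon O\to L$ whose kernel is the maximal ideal, and $u\in K^\times$, $a,b\in L^\times$, such that $f(uz)=a\pi(z)$ and $g(u^{-1}z)=b\pi(z)$ for all $z\in O$.
\item There is a valuation $v$ of $K$, trivial on $\Q$, such that $f(x)g(y)=0$ whenever $v(xy)\ge0$.
\end{enumerate}}

Case (i) is Kurepa's solution, case (ii) with $O=K$ is Hua's, and case (iii) accounts for the examples of Kutas.

The difficulty is that $t\mapsto g((x+tz)^{-1})$, $t\in\Q$, can be an arbitrary function, so an identity cannot simply be differentiated. We substitute $x=(h-s)(h-t)^{-1}u$ instead. Then $x$ is linear in $s$ and $x^{-1}$ is linear in $t$. A rank argument shows that the formal derivative vanishes in the direction $(h-t)^{-1}$ for all but boundedly many $t$. The valuations arise from these exceptions. Sections 2 and 3 prepare this argument, Section 4 proves the linearization theorem, and Sections 5 and 6 prove Theorems A and B. Section 7 treats several variables and discusses the hypotheses.

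\section{Special maps}

The product of two $\Q$-subspaces of an algebra means the span of the products of their elements.

\begin{remark}\label{basic}
Let $R$ be a multi-valuation ring.

(i) For $h\in K$, the element $h-t$ lies in the maximal ideal of a given valuation ring for at most one $t\in\Q$. Hence $(h-t)^{-1}$ and $h(h-t)^{-1}$ lie in $R$ for all but finitely many $t$. In particular, $K$ is the fraction field of $R$, and the intersection of two lattices contains a lattice. The twisted differential operators and the locally constant maps therefore form $L$-spaces. Both are stable under composition with $K$-linear automorphisms of the vector space $A$.

(ii) If $R\ne K$, the sets $cR$, $c\in K^\times$, are basic neighbourhoods of zero for the supremum of finitely many valuation topologies. This is a nondiscrete Hausdorff field topology. In the resulting topology on $A$, all $R$-lattices are open, $A^\times$ is open, and $x\mapsto x^n$ is continuous on $A^\times$ for every $n\in\Z$.
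\end{remark}

\begin{lem}\label{small}
If $\lambda\ne0$ is locally constant and $\Lambda$ is a lattice, then $\lambda(y^{-1})\ne0$ for some $y\in\Lambda\cap A^\times$.
\end{lem}

\begin{proof}
We may assume $\lambda(\Lambda)=0$, so $\Lambda\ne A$. Choose $b$ with $\lambda(b)\ne0$. For $c\in K^\times$ close to zero, both $c$ and $c(1+cb)^{-1}$ are units lying in $\Lambda$. Their inverses differ by $b$.
\end{proof}

\begin{lem}\label{dense}
Let $I$ be an ideal of finite codimension in $K_L$, and put $B=A_L/I^kA_L$. Let $\Phi\colon B^\times\to L$ be a polynomial in functions $b\mapsto\ell(b^n)$, with $\ell$ a linear form and $n\in\Z$. If $\Phi$ vanishes on the image of $(y+\Lambda)\cap A^\times$ for some $y\in A^\times$ and some lattice $\Lambda$, then $\Phi=0$.
\end{lem}

\begin{proof}
The ideal $IB$ is nilpotent and has finite codimension, so finitely generated subalgebras of $B$ are finite-dimensional. Let $\Lambda$ be an $R$-lattice. In $B$, the inverse of a nonzero $c\in R$ is a polynomial in $c$ over $L$. Since $K$ is the fraction field of $R$, it follows that $\Lambda$ spans $B$ over $L$.

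Write $b\in B^\times$ as $y+\sum c_iz_i$ with $c_i\in L$ and $z_i\in\Lambda$. The function $(t_i)\mapsto\Phi(y+\sum t_iz_i)$ is rational and is regular at $(c_i)$. It vanishes at the rational points with $y+\sum t_iz_i\in A^\times$, which are Zariski dense. Hence $\Phi(b)=0$.
\end{proof}

Call an additive map $\phi\colon A\to L$ {\it algebraic on the $R$-lattice $\Lambda$} if there is an integer $d$ with the following property: for every $h\in R$, some nonzero $a\in L[X]$ of degree at most $d$ satisfies $\phi(a(h)\Lambda)=0$.

\begin{lem}\label{alg}
An additive map which is algebraic on a lattice is special.
\end{lem}

\begin{proof}
Let $B$ be the quotient of $R_L$ by the ideal $\{c:\phi(c\Lambda)=0\}$. The polynomial condition $1\wedge b\wedge\dots\wedge b^d=0$ holds on the image of $R$, a $\Q$-subspace spanning $B$. So it holds on $B$. Each $b$ in the nilradical $\mathfrak n$ has $b^d=0$, and polarization gives $\mathfrak n^d=0$. A finitely generated subalgebra of $B/\mathfrak n$ is a finite product of finite field extensions of $L$, and hence has one generator. Thus $\dim_LB/\mathfrak n\le d$. Lifting idempotents, we see that $B$ is a finite product of local algebras with nilpotent maximal ideals.

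Write $B=B'\times B''$, where $B'$ consists of the factors in which every nonzero element of $R$ is invertible. The map $R\to B'$ extends to $\pi\colon K\to B'$, while some nonzero $c\in R$ maps to zero in $B''$. Let $\Lambda=\bigoplus Re_i$. Each map $r\mapsto\phi(re_i)$ on $R$ comes from a linear form $(\ell_i',\ell_i'')$ on $B$. The formula $\phi'(\sum c_ie_i)=\sum\ell_i'(\pi(c_i))$ defines a twisted differential operator on $A$, and $\phi-\phi'$ vanishes on $c\Lambda$.
\end{proof}

\section{A preliminary result on valuations}

For a $\Q$-subspace $W$ of $K$, put $\overline W=\bigcap_OWO$, where $O$ runs over the valuation rings of $K$. We use Chevalley's theorem: a proper ideal of a subring of $K$ lies in the maximal ideal of a valuation ring containing that subring. We also use Dilworth's theorem \cite{Dilworth}: a partially ordered set without $C$ pairwise incomparable elements is a union of fewer than $C$ chains.

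Part (i) below is classical; compare \cite[Appendix 4]{ZS}. The elements $(h-t)^{-1}$ are used in Johnson's work \cite{J3} to recognize multi-valuation rings among subrings. Part (ii) is a criterion of this kind for subspaces.

\begin{lem}\label{val}
Let $W$ be a $\Q$-subspace of $K$.
\begin{enumerate}[\rm (i)]
\item We have $z\in\overline W$ if and only if $zV\subseteq WV$ for some nonzero finite-dimensional $\Q$-subspace $V\subseteq K$.
\item Suppose that $1\in W$ and $C\ge2$. Suppose that, for every $h\in K\setminus\Q$, fewer than $C$ of the elements $(h-t)^{-1}$, $t\in\Q$, lie outside $W$. Then $\overline W$ contains a multi-valuation ring.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $zV\subseteq WV$, then $z\in WO$, because $VO$ is a nonzero principal fractional ideal. Conversely, let $0\ne z\in\overline W$. No maximal ideal of a valuation ring contains $z^{-1}W$. By Chevalley's theorem, $1\in U+U^2+\dots+U^e$ for some $e$ and some finite-dimensional $U\subseteq z^{-1}W$. Then $V=\Q+U+\dots+U^{e-1}$ satisfies $V\subseteq UV$.

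(ii) The overrings of a valuation ring $O$ form a chain. Let $O'$ be the largest one contained in $WO$. Then $\bigcap_OO'\subseteq\overline W$. The intersection of a chain of valuation rings is a valuation ring. By Dilworth's theorem, it suffices to rule out pairwise incomparable rings $O_1',\dots,O_C'$.

Suppose such rings exist, and let $v_i$ be the valuation of $O_i'$. Fix $i$. The rings $O_i'O_j'$, $j\ne i$, form a chain and properly contain $O_i'$. So they have a common element $b_i\notin WO_i$, and $v_i(b_i)<0$. Since the maximal ideal of $O_i'$ lies in $O_i$, we have
\begin{equation}\label{outside}
v_i(z)<v_i(b_i)\quad\Longrightarrow\quad z\notin WO_i.
\end{equation}
For $j\ne i$, the relation $b_i^2\in O_i'O_j'$ gives $y_j\in O_j'$ with $v_i(y_j)\le2v_i(b_i)$. Choose $t\in\Q$ such that all the $c_j=(y_j-t)^{-1}$ lie in $\bigcap_lO_l'$. Then $c_j$ is a unit of $O_j'$, and $v_i(c_j)\ge-2v_i(b_i)$. A suitable rational linear combination of the $c_j$ is a unit of every $O_j'$ with $j\ne i$. Its inverse $w_i$ satisfies
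$$v_i(w_i)<v_i(b_i),\qquad v_j(w_i)=0\quad(j\ne i).$$
Now put $h=(\sum_i iw_i)/(\sum_iw_i)$. Then $v_i(h-i)\ge-v_i(w_i)>-v_i(b_i)>0$ for every $i$. As $C\ge2$, this gives $h\notin\Q$. By \eqref{outside}, none of $(h-1)^{-1},\dots,(h-C)^{-1}$ lies in $W$, a contradiction.
\end{proof}

\section{Linearization of identities with inverses}

We first define formal derivatives. For $n\ne0$, a {\it term of weight $n$} is an additive map $\tau\colon A^{\otimes|n|}\to L$, with the tensor power taken over $K$. Its value at $x\in A^\times$ is $\tau[x]=\tau(x\otimes\dots\otimes x)$ if $n>0$, and $\tau[x]=\tau(x^{-1}\otimes\dots\otimes x^{-1})$ if $n<0$. For example, $f(x^n)$ is the value of a term. For $z\in A$, define a term of the same weight by
$$
(\partial_z\tau)(a_1\otimes\dots\otimes a_{|n|})=
\begin{cases}
\phantom{-}\sum_i\tau(a_1\otimes\dots\otimes za_i\otimes\dots\otimes a_{|n|}),&n>0,\\
-\sum_i\tau(a_1\otimes\dots\otimes a_iz\otimes\dots\otimes a_{|n|}),&n<0.
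\end{cases}
$$
This is the formal derivative along $x\mapsto(1+\varepsilon z)x$. We extend it linearly to $z\in A_L$. For $c\in K_L$ we have
\begin{equation}\label{comm}
\partial_c\partial_z\tau=\partial_z\partial_c\tau=n\,\partial_{cz}\tau.
\end{equation}

An {\it expression} is an element $F=P(\tau_1,\dots,\tau_m)$ of the symmetric $L$-algebra on the direct sum of the spaces of terms. It has a value $F[x]$ at each unit $x$, and it is an {\it identity} if all these values are zero. The $\partial_z$ act on expressions as derivations. Write $n_i$ for the weight of $\tau_i$, and $P_i$ for the $i$th partial derivative of $P$. We say that $F$ has {\it size at most $N$} if $m$, $\deg P$ and all $|n_i|$ are at most $N$. Then $\partial_zF$ and $F+\partial_zF$ have size at most $2N$. An expression over $L$ may also be regarded as one over any extension field. The constants in the lemmas below do not depend on $L$.

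Fix $u\in A^\times$, and define additive maps $A\to L$ by
$$
\mu_n(z)=\sum_{i:\,n_i=n}P_i(\tau_1[u],\dots,\tau_m[u])\,(\partial_z\tau_i)[u],
\qquad
\delta_j^F=\sum_nn^{j-1}\mu_n\quad(j\ge1).
$$
Thus $\delta_1^F(z)=(\partial_zF)[u]$. If $F$ has size at most $N$, a Vandermonde determinant shows that every $\mu_n$, and hence $\delta_1^F$, is a linear combination of $\delta_2^F,\dots,\delta_{N+1}^F$.

Let $c_1,\dots,c_k\in K_L$. Suppose that $(\partial_c\tau_i)[u]=0$ for all $i$ whenever $c$ is the product of a nonempty subfamily of the $c_l$. Then
\begin{equation}\label{shift}
\delta_j^{\,\partial_{c_1}\cdots\partial_{c_k}F}(z)=\delta_{j+k}^F(c_1\cdots c_kz).
\end{equation}
Indeed, expand the left side by the Leibniz rule. By \eqref{comm}, a factor which receives some $\partial_{c_l}$ but not $\partial_z$ vanishes at $u$. In the remaining summands all derivatives fall on one factor, and \eqref{comm} gives the right side.

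For $h\in A$ and $s,t\in\Q$ with $h-s,h-t\in A^\times$, put
$$r_t=(h-t)^{-1},\qquad \eta_{st}=(h-s)(h-t)^{-1}.$$
The next lemma takes the place of Hua's identity.

\begin{lem}\label{diag}
For every $N$ there is $C_1=C_1(N)$ with the following property. Let $F$ have size at most $N$, let $h\in A$, and let $S\subseteq\Q$ have more than $C_1$ elements, with $h-t\in A^\times$ for $t\in S$. Suppose that $F[\eta_{st}u]=0$ for all distinct $s,t\in S$. Then $F[u]=0$, and $(\partial_{r_t}F)[u]=0$ for all but at most $C_1$ elements $t\in S$.
\end{lem}

\begin{proof}
Put $\varepsilon=t-s$. Then
$$\eta_{st}u=u+\varepsilon r_tu,\qquad(\eta_{st}u)^{-1}=u^{-1}-\varepsilon u^{-1}r_s.$$
Hence $\tau_i[\eta_{st}u]=\tau_i[u]+\sum_{k=1}^{|n_i|}\varepsilon^ka_{ik}$. Here $a_{ik}$ depends only on $t$ if $n_i>0$, and only on $s$ if $n_i<0$. In these two cases $a_{i1}$ is $(\partial_{r_t}\tau_i)[u]$ and $(\partial_{r_s}\tau_i)[u]$, respectively. Substitution in $P$ gives
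$$F[\eta_{st}u]=F[u]+(t-s)Q(s,t),\qquad Q(t,t)=(\partial_{r_t}F)[u].$$
The function $Q$ is a polynomial in $s$, $t$ and at most $N^2$ quantities $a_{ik}$, of degree bounded in terms of $N$. Each monomial is a function of $s$ times a function of $t$. Therefore the matrices $(F[\eta_{st}u])$ and $(Q(s,t))$, indexed by $S\times S$, have rank at most some $C_1(N)$.

The first matrix is $F[u]$ times the identity matrix, so $F[u]=0$. The second is then diagonal, so it has at most $C_1$ nonzero entries.
\end{proof}

\begin{lem}\label{generic}
Let $F$ be an identity and let $Y\subset A^\times$ be finite. Let $V\subseteq A$ be a finite-dimensional $\Q$-subspace containing a unit. Then there is a unit $q\in V$ such that $\partial_wF$ vanishes on $Y$ for all $w\in Vq^{-1}$.
\end{lem}

\begin{proof}
The units are Zariski dense in $V$, so $V$ has a basis $v_1,\dots,v_k$ of units. Call $q$ bad for $i$ if it is not a unit or if $\partial_{v_iq^{-1}}F$ does not vanish on $Y$. On a line $q=q_0-tv_i$ we have $v_iq^{-1}=(q_0v_i^{-1}-t)^{-1}$. By Lemma \ref{diag}, the line has at most $e=\dim_KA+C_1|Y|$ points which are bad for $i$. Among the $M^k$ points with coordinates in $\{1,\dots,M\}$, at most $keM^{k-1}$ are bad for some $i$. Take $M>ke$.
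\end{proof}

For $h\in K\setminus\Q$ and a nonempty finite set $S\subset\Q$, put
$$Y_k(h,S)=\{\eta_{s_1t_1}\cdots\eta_{s_kt_k}u:s_l,t_l\in S\}.$$

\begin{lem}\label{box}
For all $N,k,M$ there is $C_2=C_2(N,k,M)$ with the following property. Suppose that $|S|\ge C_2$ and that an expression $F$ of size at most $N$ vanishes on $Y_k(h,S)$. Then there are disjoint $M$-element sets $S_1,\dots,S_k\subseteq S$ such that
$$\Big(\prod_{l\in J}\partial_{r_{t_l}}F\Big)[u]=0$$
for all $J\subseteq\{1,\dots,k\}$ and all $t_l\in S_l$. Here the product denotes composition of the derivations.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Choose $S'\subseteq S$ with $C_2(2N,k-1,M)$ elements, and put $Y=Y_{k-1}(h,S')$. Apply Lemma \ref{diag} at each point of $Y$. If $|S|>|S'|+C_1(N)|S'|^{2k-2}+M$, we get an $M$-element set $S_k\subseteq S\setminus S'$ such that $\partial_{r_t}F$ vanishes on $Y$ for every $t\in S_k$.

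Adjoin indeterminates $X_t$ to $L$, and put $\zeta=\sum_{t\in S_k}X_tr_t$. Apply the induction hypothesis to $F+\partial_\zeta F$ and $S'$, and compare coefficients in the $X_t$.
\end{proof}

We can now prove the linearization theorem.

\begin{thm}\label{lin}
Let $F$ be an identity and let $u\in A^\times$. Then there is a lattice $\Lambda$ such that $(\partial_zF)[u]=0$ for all $z\in\Lambda$. If $A=K$, we may take $\Lambda$ to be a multi-valuation ring.
\end{thm}

\begin{proof}
Let $F$ have size at most $N$, write $\delta=\delta_1^F$, and put $M=2^NN$. Fix $C\ge\max\{2,C_2(2N,N,M)\}$. A {\it test} is a pair $(h,S)$ with $h\in K\setminus\Q$, $S\subset\Q$ and $|S|=C$.\vskip4pt

Step 1. {\it Let finitely many tests be given. Let $V\subseteq A$ be a finite-dimensional $\Q$-subspace containing a unit. Suppose that for each given test $(h,S)$ we can write $V=(\Q+\Q h)^CV'$ with a subspace $V'$. Then there is a unit $q\in V$ such that $\delta(Vq^{-1})=0$ and, for each given test, $\delta(r_tVq^{-1})=0$ for some $t\in S$.}

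Choose $q$ by Lemma \ref{generic}, for a finite set $Y$ containing $u$ and all the sets $Y_N(h,S)$. Then $\delta(Vq^{-1})=0$. Fix one of the tests. Let $(v_i)$ be a basis of $V$, and put $\zeta=\sum X_iv_iq^{-1}$ with indeterminates $X_i$. Lemma \ref{box}, applied to $\partial_\zeta F$, gives disjoint $M$-element sets $S_1,\dots,S_N\subseteq S$ with
\begin{equation}\label{mixed}
\Big(\partial_w\prod_{l\in J}\partial_{r_{t_l}}F\Big)[u]=0
\qquad(w\in Vq^{-1},\ J\subseteq\{1,\dots,N\},\ t_l\in S_l).
\end{equation}

For $T\subseteq S$, let $\mathcal R(T)\subset L(X)$ be the $L$-span of the $(X-t)^{-1}$, $t\in T$. Partial fractions give $\mathcal R(T)\mathcal R(T')\subseteq\mathcal R(T\cup T')$ for disjoint $T,T'$. Choose nonzero $\rho_l\in\mathcal R(S_l)$, successively for $l=1,\dots,N$, so that $(\partial_c\tau_i)[u]=0$ for all $i$ and every product $c$ of a nonempty subfamily of the $\rho_l(h)$. This is possible because step $l$ imposes at most $2^{l-1}N<M$ linear conditions.

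Put $\rho=\rho_1\cdots\rho_N$, a nonzero element of $\mathcal R(S)$. For $1\le k\le N$, take
$$c_1=\rho_1(h),\quad\dots,\quad c_{k-1}=\rho_{k-1}(h),\quad c_k=(\rho_k\cdots\rho_N)(h).$$
Since $\rho_k\cdots\rho_N\in\mathcal R(S_k\cup\dots\cup S_N)$, equations \eqref{shift} and \eqref{mixed} give
$$\delta^F_{k+1}(\rho(h)w)=(\partial_w\partial_{c_1}\cdots\partial_{c_k}F)[u]=0\qquad(w\in Vq^{-1}).$$
As $\delta$ is a linear combination of $\delta_2^F,\dots,\delta_{N+1}^F$, we obtain $\delta(\rho(h)Vq^{-1})=0$.

Let $t$ be a pole of $\rho$, and put $p=\prod_{s\in S\setminus\{t\}}(X-s)$. Then $\rho p$ is a nonzero multiple of $(X-t)^{-1}$ plus a polynomial of degree less than $C$. For $w\in V'q^{-1}$, the elements $w,hw,\dots,h^Cw$ lie in $Vq^{-1}$. Hence $\delta(\rho(h)p(h)w)=0$, and it follows that $\delta(r_tw)=0$. Finally, $r_tV\subseteq r_tV'+V$. This proves Step 1.\vskip4pt

Let $U$ be the $\Q$-span of a $K$-basis of $A$ containing $1$. Choose a finite-dimensional $\Q$-subspace $\Gamma\subseteq K$ with $UU\subseteq\Gamma U$. If $A=K$, take $U=\Gamma=\Q$. Call a subspace $W\subseteq K$ {\it null} if $\delta(cU)=0$ for every $c\in K$ with $c\Gamma\subseteq\overline W$. Subspaces of null spaces are null. By Lemma \ref{val}(i), a space is null if all its finite-dimensional subspaces are null.

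A {\it choice} for a family of tests selects an element $t\in S$ for each test $(h,S)$. The {\it space of the choice} is the $\Q$-span of $1$ and the selected elements $(h-t)^{-1}$.\vskip4pt

Step 2. {\it Every finite family of tests has a choice whose space is null.}

Suppose not. For the space $W$ of each of the finitely many choices, pick $c_W$ with $c_W\Gamma\subseteq\overline W$ and $\delta(c_WU)\ne0$. Apply Lemma \ref{val}(i) to a basis of $c_W\Gamma$ and multiply the resulting spaces. This gives a nonzero finite-dimensional $V_W\subseteq K$ with $c_W\Gamma V_W\subseteq WV_W$.

Let $V_0$ be the product of all the $V_W$ and all the spaces $(\Q+\Q h)^C$ from the given tests. Put $V=UV_0$. Step 1 gives a unit $q\in V$ and a choice whose space $W$ satisfies $\delta(WVq^{-1})=0$. But
$$c_WUq\subseteq c_WUUV_0\subseteq c_W\Gamma V_0U\subseteq WV.$$
Thus $\delta(c_WU)=0$, a contradiction.\vskip4pt

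Step 3. The choices for the family of all tests form a product of finite sets, which is compact. By Step 2, one of these choices has a null space $W$. For each $h\in K\setminus\Q$, every set of $C$ rationals contains some $t$ with $(h-t)^{-1}\in W$. Lemma \ref{val}(ii) gives a multi-valuation ring $R\subseteq\overline W$. Choose $c\in K^\times$ with $c\Gamma\subseteq R$, taking $c=1$ if $A=K$. Since $W$ is null, $\delta$ vanishes on the lattice $cRU$.
\end{proof}

The lattice cannot in general be replaced by $A$. If $f\colon K\to L$ vanishes on a valuation ring and $f(u)\ne0$, then $f(x)f(x^{-1})$ is an identity whose derivative at $u$ is the nonzero map $z\mapsto-f(u)f(u^{-1}z)$.

\section{The identity $P(f_1(x^{n_1}),\dots,f_m(x^{n_m}))=0$}

We next apply Theorem \ref{lin} to derivatives of $F$. They become identities after $L$ is enlarged.

\begin{thm}\label{diff}
Let $F$ be an identity and let $u\in A^\times$. For each $j\ge1$, the map $\delta_j^F$ is algebraic on some $R$-lattice, which may be taken to be $R$ itself if $A=K$. Consequently, every $\mu_n$ is special.
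\end{thm}

\begin{proof}
The last assertion follows from the first and Lemma \ref{alg}. We prove the first by induction on $j$, for all $L$ and $F$ at once. The case $j=1$ is Theorem \ref{lin}. Assume it holds for $j$, and let $F=P(\tau_1,\dots,\tau_m)$.

Let $Y\subset A^\times$ be finite and let $h\in Y\cap(K\setminus\Q)$. By Lemma \ref{diag}, there are $m+1$ rationals $t$ for which $\partial_{r_t}F$ vanishes on $Y$. Choose a nonzero $L$-linear combination $\rho_{Y,h}$ of the corresponding $(X-t)^{-1}$ such that $(\partial_{\rho_{Y,h}(h)}\tau_i)[u]=0$ for $1\le i\le m$. Adjoin indeterminates to form $L_1=L(X_h:h\in K\setminus\Q)$, and put
$$\zeta_Y=\sum_{h\in Y\cap(K\setminus\Q)}X_h\,\rho_{Y,h}(h)\in K_{L_1}.$$

Take an ultrafilter on the set of all $Y$ which contains $\{Y:x\in Y\}$ for each $x\in A^\times$. Let $\Omega$ be the corresponding ultrapower of $L_1$. The families $(\partial_{\zeta_Y}\tau_i)_Y$ define terms $\tau_i'$ over $\Omega$. Since $\partial_{\zeta_Y}F$ vanishes on $Y$, the expression
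$$G=\sum_iP_i(\tau_1,\dots,\tau_m)\,\tau_i'$$
is an identity over $\Omega$. By \eqref{shift}, $\delta_j^G(z)$ is the class of $(\delta_{j+1}^F(\zeta_Yz))_Y$. By induction, $\delta_j^G$ is algebraic on an $R$-lattice $\Lambda$, with some degree bound $d$. We show that $\delta_{j+1}^F$ is algebraic on the same lattice.

Elements of $\Q$ satisfy linear equations, so let $h\in R\setminus\Q$. For a finite set $Z\subset\Lambda$, put $Z'=\{h^lz:z\in Z,\ 0\le l\le m+1\}$. The matrix $(\delta_j^G(h^iz))_{0\le i\le d,\,z\in Z'}$ has rank at most $d$. So does $(\delta_{j+1}^F(\zeta_Yh^iz))$ for some $Y$ containing $h$. Set $X_h=1$ and all other indeterminates equal to zero. We obtain a nonzero $a\in L[X]$ of degree at most $d$ with
$$\delta_{j+1}^F\big(\rho_{Y,h}(h)a(h)Z'\big)=0.$$
Write $\rho_{Y,h}=b/p$ with $\deg p=m+1$ and $\deg b\le m$. Since $p(h)Z$ lies in the span of $Z'$, we get $\delta_{j+1}^F((ab)(h)Z)=0$.

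Thus, for every finite $Z$, the polynomials $e$ of degree at most $d+m$ with $\delta_{j+1}^F(e(h)Z)=0$ form a nonzero finite-dimensional space. These spaces decrease as $Z$ grows, so their intersection is nonzero.
\end{proof}

\begin{thm}\label{main}
Under the hypotheses of Theorem A, the identities \eqref{id} and \eqref{split} are equivalent.
\end{thm}

\begin{proof}
Clearly \eqref{split} implies \eqref{id}. Assume \eqref{id}. For $u\in A^\times$, let $J_{n,u}(z)$ be the coefficient of $\varepsilon$ in the formal series $((1+\varepsilon z)u)^n$. The map $J_{n,u}$ is $K$-linear, and $J_{n,1}(z)=nz$. So the units $u$ for which all $J_{n,u}$, $n\in\mathcal E$, are bijective form a nonempty Zariski open set $\mathcal U$.

At a point $u$ we have $\mu_n=\phi_n\circ J_{n,u}$. Here $\phi_n$ is the linear combination of the entries of $\mathbf d,\boldsymbol\lambda,\mathbf w$ whose coefficients are the partial derivatives of $P$ in the variables belonging to $n$, evaluated at $u$. If $u\in\mathcal U$, then $\phi_n$ is special by Theorem \ref{diff}. Its coefficients at the entries of $\mathbf w$ are therefore zero.

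Let $G$ be the expression given by the partial derivative of $P$ in one of the variables occupied by $\mathbf w$. We have shown that $G$ vanishes on $\mathcal U$. We claim that it vanishes at every unit $u$. Choose $y\in\mathcal U$ with $y-u$ invertible, and put $h=u(y-u)^{-1}$. Then $h$ and $h+1$ are units and $\eta_{-1,0}u=y$. Hence $\eta_{st}u$ is defined and lies in $\mathcal U$ for all $(s,t)\in\Q^2$ outside the zero set of a nonzero polynomial. There are arbitrarily large sets $S\subset\Q$ whose pairs of distinct elements all avoid that zero set. Lemma \ref{diag} gives $G[u]=0$.

Thus \eqref{id} remains true when $P$ is differentiated in a variable occupied by $\mathbf w$. Repeating this and applying Taylor's formula, we obtain \eqref{split} for $y=x$ and all $\mathbf z_n$.

It remains to separate $x$ from $y$, and we may assume $\boldsymbol\lambda\ne0$. Fix $y$ and the $\mathbf z_n$. By Remark \ref{basic}, there is a lattice $\Lambda$ such that every $x\in y+\Lambda$ is a unit with $\boldsymbol\lambda(x^n)=\boldsymbol\lambda(y^n)$ for all $n\in\mathcal E$. So \eqref{split} holds for these $x$. The entries of $\mathbf d$ factor through a common algebra $A_L/I^kA_L$, and Lemma \ref{dense} gives \eqref{split} for all $x$.
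\end{proof}

For maps with values in a division ring, this has the following consequence.

\begin{cor}\label{hua}
Let $D$ be a division ring of characteristic zero, finite-dimensional over its center $K$. Let $f_1,\dots,f_m,g\colon D\to D$ be additive, and let $G$ be a generalized polynomial over $D$ such that
$$G(f_1(x),\dots,f_m(x),g(x^{-1}))=0\qquad(x\in D^\times).$$
Suppose that for no $x\in D^\times$ does $Y\mapsto G(f_1(x),\dots,f_m(x),Y)$ vanish on an affine $K$-line in $D$. Then all coordinates of $g$ are twisted differential operators.
\end{cor}

\begin{proof}
Take $L=K$, and express the coordinates of $f=(f_1,\dots,f_m)$ and $g$ in terms of tuples $\mathbf d,\boldsymbol\lambda,\mathbf w$. Write accordingly $f=f_{\mathbf d}+f_{\boldsymbol\lambda}+f_{\mathbf w}$, and likewise for $g$. Apply \eqref{split} to each coordinate of $G$.

If $g_{\mathbf w}\ne0$, take $y=x$ and $\mathbf z_1=\mathbf w(x)$, and vary $\mathbf z_{-1}$. This gives a line of zeros, so $g_{\mathbf w}=0$. If $g_{\boldsymbol\lambda}\ne0$, Lemma \ref{small} gives $x$ with $f_{\boldsymbol\lambda}(x)=0$ and $g_{\boldsymbol\lambda}(x^{-1})\ne0$. Take $y=t^{-1}x$ with $t\in\Q^\times$, and $\mathbf z_1=\mathbf w(x)$. Then $G(f(x),g_{\mathbf d}(x^{-1})+tg_{\boldsymbol\lambda}(x^{-1}))=0$ for all such $t$, and hence for all $t\in K$. This is again a line of zeros.
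\end{proof}

The hypothesis holds for $G_1\,g(x^{-1})\,G_2=H$, where $G_1,G_2,H$ are any generalized polynomials in $x,f_1(x),\dots,f_m(x)$ and $G_1,G_2$ have no zero on $D^\times$. Both $f(x)f(x^{-1})=1$ and $f(x)=x^ng(x^{-1})$ with $n\ge0$ are of this form.

\section{The identity $P(x,f(x),g(x^{-1}))=0$}

In this section $A=K$. We first treat two particular identities.

\begin{lem}\label{zero}
Let $f,g\colon K\to L$ be additive, with $f(x)g(x^{-1})=0$ for all $x\ne0$. Then condition {\rm(iii)} of Theorem B holds.
\end{lem}

\begin{proof}
Consider pairs of $\Q$-subspaces $I\subseteq\ker f$ and $J\subseteq\ker g$ such that $x\in I$ or $x^{-1}\in J$ for every $x\ne0$. This property passes to intersections of chains, so there is a minimal pair. By minimality, $I$ is spanned by $I_0=\{y^{-1}:y\notin J\}$, and $J$ is spanned by $\{x^{-1}:x\notin I\}$.

Let $a\in I_0$ and $x\notin I$. Then $(x-a)^{-1}\in J$, so $a^{-1}+(x-a)^{-1}\notin J$. By Hua's identity, the inverse of this element is $a-a^2/x$, which must lie in $I$. Thus $a^2J\subseteq I$.

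Now let $a,b\in I_0$ and $x\notin I$, and suppose $ab/x\notin I$. Then also $a(a+b)/x\notin I$. The inverses of these two elements lie in $J$, so
$$x=b^2\,\frac{x}{ab}+(a^2-b^2)\,\frac{x}{a(a+b)}\in I,$$
a contradiction. Hence $(IJ)I\subseteq I$.

It follows that $T=\Q+IJ$ is a ring, and that $IJ$ is the sum of its ideals $Ix^{-1}$, $x\notin I$. For $c\in I$, the element $1-c/x$ has the inverse $1+c/(x-c)$ in $T$. So $IJ$ lies in the Jacobson radical of $T$. Chevalley's theorem gives a valuation $v$ which is positive on $IJ$. If $f(x)g(y)\ne0$, then $x^{-1}\in J$ and $y^{-1}\in I$, whence $v(xy)<0$.
\end{proof}

In particular, $f(x)f(x^{-1})=0$ holds for all $x\ne0$ if and only if $f$ vanishes on a valuation ring.

\begin{lem}\label{place}
Let $f,g\colon K\to L$ be additive. If $f(x)g(x^{-1})$ takes finitely many values on $K^\times$, not all zero, then condition {\rm(ii)} of Theorem B holds.
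\end{lem}

\begin{proof}
Choose $u$ with $f(u)g(u^{-1})\ne0$. After replacing $f(z)$ by $f(uz)/f(u)$ and $g(z)$ by $g(u^{-1}z)/g(u^{-1})$, we may assume $f(1)=g(1)=1$. There is a polynomial $p$ with simple roots such that $p(f(x)g(x^{-1}))$ is an identity. At the point $1$ we have $\delta_1=p'(1)(f-g)$ and $\delta_2=p'(1)(f+g)$. Intersect the rings given by Theorems \ref{lin} and \ref{diff}. We obtain a multi-valuation ring $R$ on which $f=g$, and on which $f$ factors through a quotient of $R_L$ that is algebraic over $L$.

Let $h\in R$. For all but finitely many $t\in\Q$, the element $1+th$ is a unit of $R$. Computing in the algebraic quotient, we see that $f(1+th)g((1+th)^{-1})$ is then a rational function of $t$, with expansion $1+t^2(f(h^2)-f(h)^2)+\cdots$ at zero. It takes finitely many values, so it is constant. Hence $f(h^2)=f(h)^2$, and $\pi=f|_R$ is a ring homomorphism.

Let $O$ be the localization of $R$ at $\ker\pi$, and extend $\pi$ to $O$. For $z\in K$ and all but finitely many $t\in\Q^\times$, the elements $(1+tz)^{-1}$ and $tz(1+tz)^{-1}$ lie in $R$. Their sum is $1$, so one of them is a unit of $O$. Thus $O$ is a valuation ring.

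Finally, let $z\in O$. For all but finitely many $t$ we have
$$f(1+tz)\,g((1+tz)^{-1})=\frac{1+tf(z)}{1+t\pi(z)}.$$
This takes finitely many values, so $f(z)=\pi(z)$. By symmetry, $g(z)=\pi(z)$.
\end{proof}

\begin{thm}\label{halperin}
Let $K\subseteq L$, and let $f,g\colon K\to L$ be nonlinear additive maps. They satisfy an identity $P(x,f(x),g(x^{-1}))=0$ with $P\ne0$ if and only if, up to linear maps, one of the conditions {\rm(i)--(iii)} of Theorem B holds.
\end{thm}

\begin{proof}
The existence of $P$ is unaffected by adding linear maps or by exchanging $f$ and $g$. In case (i), with $g=bf$, we have $x^2g(x^{-1})+bf(x)=0$. In case (ii), the product $f(x)g(x^{-1})$ equals $ab$ if $u^{-1}x\in O^\times$ and is zero otherwise. In case (iii) it is always zero. This proves sufficiency.

Suppose now that $P$ exists. We repeatedly use the fact that the graph of a nonlinear additive map is Zariski dense in $L^2$, since it is a $\Q$-subspace spanning $L^2$.

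If $f$ were not special, we could include it in $\mathbf w$. Theorem \ref{main} would give $P(x,Y,g(x^{-1}))=0$ for all $Y\in L$, so $g$ would be linear. Thus $f$ is special, and so is $g$. Write $f=f_0+f_1$ and $g=g_0+g_1$, with $f_0,g_0$ twisted differential operators and $f_1,g_1$ locally constant. By Theorem \ref{main},
\begin{equation}\label{two}
P\big(x,\ f_0(x)+f_1(y),\ g_0(x^{-1})+g_1(y^{-1})\big)=0\qquad(x,y\in K^\times).
\end{equation}

Case 1: $f_1\ne0$ or $g_1\ne0$. By symmetry, assume $f_1\ne0$. Lemma \ref{small} gives $y$ with $f_1(y)\ne0$ and $g_1(y^{-1})=0$. Replacing $y$ by its rational multiples in \eqref{two}, we get $P(x,Y,g_0(x^{-1}))=0$ for all $Y$. So $g_0$ is linear, and hence $g_1\ne0$. By symmetry, $f_0$ is linear too. We may therefore assume $f_0=g_0=0$.

Now \eqref{two} gives a nonzero polynomial $Q$ with $Q(f(y),g(y^{-1}))=0$. Replace $y$ by $ty$ and separate the powers of $t$. This allows us to take $Q(Y,Z)=Y^iZ^jp(YZ)$ with $p\ne0$. Thus $f(y)g(y^{-1})$ takes finitely many values, and Lemmas \ref{zero} and \ref{place} apply.\vskip4pt

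Case 2: $f_1=g_1=0$. We may assume $f(1)=g(1)=0$. The maps $f$, $g$ and the inclusion $\iota\colon K\to L$ factor through some $B=K_L/I^k$. By Lemma \ref{dense}, $P(\iota(b),f(b),g(b^{-1}))=0$ on $B^\times$. Hence, at each $b\in B^\times$, the differentials $\iota$, $f$ and $z\mapsto-g(b^{-2}z)$ are linearly dependent. The first two are independent, and the squares of units span $B$. So $x\mapsto g(xy)$ lies in $L\iota+Lf$ for every $y\in K$.

Taking $y=1$ shows that $g$ is a nonzero multiple of $f$. Evaluating at $x=1$ then determines the coefficient of $\iota$, and we obtain
\begin{equation}\label{leib}
f(xy)=\sigma(y)f(x)+xf(y)
\end{equation}
for a function $\sigma\colon K\to L$. By symmetry in $x$ and $y$, we have $(\sigma(y)-y)f(x)=(\sigma(x)-x)f(y)$. Thus $\sigma=\iota+cf$ for some $c\in L$. If $c=0$, then $f$ is a derivation and (i) holds. Otherwise \eqref{leib} shows that $\sigma$ is multiplicative. Then $f=c^{-1}(\sigma-\iota)$, and (ii) holds with $O=K$.
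\end{proof}

\section{Several variables and examples}

Over a field, the main theorem extends to all identities whose arguments are Laurent polynomials in any number of variables. By additivity it is enough to consider Laurent monomials, since their coefficients can be absorbed into the maps.

\begin{thm}
If $A=K$, Theorem A also holds for finite sets $\mathcal E\subset\Z^r\setminus\{0\}$, with $x,y\in(K^\times)^r$ and $x^n=x_1^{n_1}\cdots x_r^{n_r}$.
\end{thm}

\begin{proof}
Choose $\nu\in\Z^r$ such that the integers $\langle\nu,n\rangle$, $n\in\mathcal E$, are distinct and nonzero. Given $u\in(K^\times)^r$, substitute $x_i=u_i\xi^{\nu_i}$ and apply Theorem \ref{diff} at $\xi=1$. With $\phi_n$ defined as in the proof of Theorem \ref{main}, each map $z\mapsto\phi_n(u^nz)$ is special. So $\phi_n$ is special at every $u$. Repeated differentiation in the variables occupied by $\mathbf w$ gives \eqref{split} with $y=x$. Remark \ref{basic} and Lemma \ref{dense}, applied to one variable at a time, separate $x$ from $y$.
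\end{proof}

\begin{examp}
(i) Every twisted differential operator $\phi$ satisfies a nontrivial identity. The elements of $A_L/I^kA_L$ are algebraic of degree at most some $d$, and therefore $\det(\phi(x^{i+j+1}))_{0\le i,j\le d}=0$.

(ii) If values may lie in a division ring of infinite dimension over its center, every additive map occurs in an identity. Let $w\colon K\to L$ be additive. Form the $L$-algebra generated by two additive families $f(x),g(x)$, $x\in K$, subject to
$$[f(x),f(y)]=[g(x),g(y)]=0,\qquad[f(x),g(y)]=w(xy).$$
It is a directed union of polynomial rings over Weyl algebras, and hence an Ore domain. In its division ring of fractions, $[f(x),g(x^{-2})]=w(x^{-1})$ for all $x\ne0$.
\end{examp}

Two cases are not covered by our proof. The first is that of scalar-valued maps on a division ring of infinite dimension over its center, where Step 2 of Theorem \ref{lin} is not available. The second is positive characteristic, where Lemma \ref{diag} has too few scalars. The results of \cite{LL,ELL} in these settings are therefore not consequences of ours.

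\begin{thebibliography}{99}

\bibitem{Aczel} J. Acz\'el, Some unsolved problems in the theory of functional equations, Arch. Math. 15 (1964), 435--444.

\bibitem{Aliabadi} M. Aliabadi, Higher-power inverse functional identities and Frobenius collision obstructions, arXiv:2607.09669.

\bibitem{Catalano} L. Catalano, On a certain functional identity involving inverses, Comm. Algebra 46 (2018), 3430--3435.

\bibitem{Dilworth} R. P. Dilworth, A decomposition theorem for partially ordered sets, Ann. of Math. 51 (1950), 161--166.

\bibitem{ELL} M. P. Ero\u glu, T.-K. Lee and J.-H. Lin, Certain functional identities on division rings of characteristic two, arXiv:2403.13650.

\bibitem{GK1} E. Gselmann and G. Kiss, Polynomial equations for additive functions I, arXiv:2211.03605.

\bibitem{GK2} E. Gselmann and G. Kiss, Polynomial equations for additive functions II, arXiv:2303.03306.

\bibitem{Hua} L.-K. Hua, On the automorphisms of a sfield, Proc. Nat. Acad. Sci. U.S.A. 35 (1949), 386--389.

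\bibitem{J2} W. Johnson, Dp-finite fields II: the canonical topology and its relation to henselianity, arXiv:1910.05932.

\bibitem{J3} W. Johnson, Dp-finite fields III: inflators and directories, arXiv:1911.04727.

\bibitem{KK} Pl. Kannappan and S. Kurepa, Some relations between additive functions I, Aequationes Math. 4 (1970), 163--175.

\bibitem{Kurepa} S. Kurepa, The Cauchy functional equation and scalar product in vector spaces, Glasnik Mat.-Fiz. Astronom. 19 (1964), 23--36.

\bibitem{Kutas} P. Kutas, Algebraic conditions for additive functions over the reals and over finite fields, arXiv:1708.08684.

\bibitem{LL} T.-K. Lee and J.-H. Lin, Certain functional identities on division rings, arXiv:2401.03112.

\bibitem{LuoLi} K. Luo and J. Li, Certain functional identities on matrix rings, arXiv:2607.27225.

\bibitem{Ng} C. T. Ng, The equation $F(x)+M(x)G(1/x)=0$ and homogeneous biadditive forms, Linear Algebra Appl. 93 (1987), 255--279.

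\bibitem{ST} L. Singh and S. K. Tiwari, Identities involving additive maps on division rings, arXiv:2412.19223.

\bibitem{Vukman} J. Vukman, A note on additive mappings in noncommutative fields, Bull. Austral. Math. Soc. 36 (1987), 499--502.

\bibitem{ZS} O. Zariski and P. Samuel, {\it Commutative Algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
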